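\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage{enumitem,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\floatstyle{boxed}
\newfloat{algobox}{t}{loa}
\floatname{algobox}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\calV}{\mathcal V}
\newcommand{\hf}{\widehat f}
\newcommand{\hg}{\widehat g}

\title{Maximum-Weight Matching in Random-Order Streams:\\
A Simple Proof of the One-Pass Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farhadi, Hajiaghayi, and Mahdavi recently proved that one pass over a
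randomly ordered edge stream suffices to find a
$(1-\epsilon)$-approximate maximum-weight matching in semi-streaming
space. We give a short, self-contained proof of their theorem. It covers
general graphs, arbitrary positive rational weights, unknown stream
length, and any failure probability, and the algorithm runs in
polynomial time. The proof also makes the exponent of the logarithm in
the space bound independent of $\epsilon$.

The algorithm runs a greedy procedure a constant number of times on a
prefix of the stream, and then keeps every edge that one of these runs
could still have accepted. The runs are steered by vertex prices that
depend on edges still to come. We estimate these prices by computing
them on a few sparse samples and extrapolating in the sampling rate.
Online gradient descent and Edmonds' description of the matching
polytope then show that the stored edges contain a near-optimal matching.
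\end{abstract}

\section{Introduction}
A \emph{semi-streaming} algorithm~\cite{fkmsz} reads the edges of an
$n$-vertex graph once and has $n\cdot\operatorname{polylog}n$ bits of
memory. If an adversary orders the edges, no such algorithm improves on
the greedy ratio $1/2$ for maximum matching by a constant~\cite{ajx}.
If the order is uniformly random, much more is possible. A sequence of
improvements~\cite{kmm,gkms,fhmrr,bernstein,ab,hw} culminated in the
theorem of Farhadi, Hajiaghayi, and Mahdavi~\cite{fhm} that every ratio
below one is attainable, even with weights.

Their proof, the only one we know of, is intricate. It samples edges at
logarithmically many degree scales, expands local rules into subgraph
counts, approximates degree cutoffs by Chebyshev polynomials, and tracks
exceptional vertices from scale to scale. This machinery runs inside a
potential argument for bipartite graphs, which in turn runs inside a
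random-bipartition reduction. It is natural to ask:
\begin{quote}
\emph{Does the approximation scheme have a short and direct proof?}
\end{quote}
We give one that uses none of these steps. Write $\nu_w(G)$ for the
largest weight of a matching in $G$.

\begin{theorem}[Main result]\label{thm:main}
Fix $0<\epsilon<1$. There is a randomized one-pass algorithm with the
following guarantee. It is given $n\ge2$ and $0<\delta<1$, and it reads,
in uniformly random order, the edges of a simple graph $G$ on $[n]$ with
positive rational weights. It outputs a matching $M$ such that
\[
  \Pr\big[w(M)\ge(1-\epsilon)\nu_w(G)\big]\ge1-\delta,
\]
where both the order and the algorithm's coins are random. Let
$\Lambda=1+\log(2n/\delta)$, and let $B$ be the largest bit length of a
numerator or denominator of a weight ($B=1$ if there are no edges). The
algorithm uses $O_\epsilon(n\Lambda^2(B+\Lambda))$ bits and time
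polynomial in $n,B,\Lambda$. It is not told the number of edges or any
bound on the weights.
\end{theorem}

This is Theorem~1.1 of~\cite{fhm}, with $\Lambda^2$ in place of
$\Lambda^{C_\epsilon}$. The hidden constant grows very quickly with
$1/\epsilon$, and we do not try to optimize it.

\subsection{Related work}
\paragraph{One pass, random order.}
The ratio $1/2$ was first exceeded by Konrad, Magniez, and
Mathieu~\cite{kmm}, and with weights by Gamlath et al.~\cite{gkms}.
After further progress in~\cite{fhmrr}, Bernstein~\cite{bernstein}
reached $2/3-\epsilon$. Hashemi and Wrzos-Kaminska~\cite{hw} obtained
this ratio with weights. Assadi and Behnezhad~\cite{ab} went beyond
$2/3$ for unweighted graphs and showed that the space of an
approximation scheme cannot be $n\cdot\operatorname{poly}(1/\epsilon,\log n)$.

\paragraph{The original proof.}
We owe the overall plan to~\cite{fhm}: fix selection rules during a
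short prefix, guide them by prices that are local functions of a partly
unseen graph, and deactivate a vertex once its estimated load is large.
Our way of drawing samples, the local improvement in
Lemma~\ref{lem:local}, and the treatment of stream length and weight
range also follow that paper. The sampling procedure, the estimator, and
the progress argument are different. No result of~\cite{fhm} is assumed.

\paragraph{Tools.}
That greedy on a sample leaves few edges undecided is the filtering
principle of Lattanzi et al.~\cite{lmsv}; see also~\cite{bernstein}.
Price updates for streaming matching appear in~\cite{ag}, and our
regret calculation is Zinkevich's~\cite{zinkevich}. Terao's recent
multi-pass algorithm~\cite{terao} also combines vertex prices with a
best matching under reduced weights. Adding a locally computed matching
to a thinly spread fractional one is a method from stochastic
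matching~\cite{bdh}. Local matching algorithms and short weighted
augmentations are from~\cite{no,ps}. Local statistics were recovered from
random-order streams in~\cite{mmps,pengsohler}, and undoing heavy
erasure by complex analysis is the idea behind lossy population
recovery~\cite{ms}. Finally, we use vertex hashing~\cite{akl} and the
weight reduction of Gupta and Peng~\cite{gp}.

\subsection{Technical overview}
\paragraph{The framework: additive error is enough.}
Suppose that there are $N$ vertices, that the weights are integers in
$[1,W]$, and that the stream length is known. We store $O_W(N)$ edges
and lose at most $7N$ in matching weight. The constant $7$ does not
depend on $W$, so scaling the weights up makes this loss negligible. All
decisions are made in a short \emph{training prefix}. They take the form
of rules that select edges from the rest of the stream.

\paragraph{Idea 1: What should one round achieve? A good response to prices.}
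Given vertex prices $z$, call $uv$ \emph{violated} if $w_{uv}>z_u+z_v$.
In each round we want to keep the violated edges of an optimal matching.
We may miss some of them if, for each one missed, we store many other
violated edges. The edges of the first kind support a matching. The
others support a fractional solution with tiny entries. We add the two
and move each price up or down according to the load of its vertex. After
a constant number of rounds the average solution is nearly optimal and
nearly respects the vertex constraints. Tiny entries barely affect the
odd-set constraints, so general graphs need no separate reduction.

\paragraph{Idea 2: How do we keep those edges? Repeat greedy.}
The prices depend on selected edges that have not arrived, so we cannot
tell which edges are violated. Think of unit weights, where the violated
edges are those inside the unknown set $F$ of vertices of price zero.
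Ignore $F$, and greedily build a graph of maximum degree $\Delta$ from
a sample. Few unseen edges join two vertices of degree below $\Delta$,
so we can select them all.

This succeeds unless many vertices of $F$ reach degree $\Delta$. We
therefore repeat, and retire a vertex once it has collected about
$\Delta$ edges from $F$ in total. No vertex absorbs much more than
$2\Delta$ such edges. Hence, in one of a constant number of repetitions,
few vertices of $F$ reach degree $\Delta$. A retired vertex of $F$ is
paid for by its stored edges inside $F$.

\paragraph{Idea 3: How do we count neighbors in $F$? Extrapolate.}
Compute a price from a random $p$-fraction of the selected edges. Its
expectation is a polynomial in $p$. We can sample at small $p$, and we
want the value at $p=1$. Since a price is found by a bounded exploration
that stops at high-degree vertices, this polynomial is bounded on a
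complex disk around $1$, whatever the degrees are. Cauchy's formula then
approximates the value at $1$ by a fixed combination of values at small
$p$. The resulting estimate is noisy at each vertex, but the noise
averages out over $\Delta$ neighbors.

\paragraph{Removing the assumptions.}
Hashing the vertices into a number of buckets proportional to the
optimum turns additive error into relative error. We guess this number
and the stream length, and we treat each window of comparable weights
separately.

\paragraph{The algorithm in one page.}
Algorithm~\ref{alg:overview} outlines the bounded-weight case.

\begin{algobox}[!tb]
\small
\begin{enumerate}[leftmargin=1.6em,itemsep=2pt,topsep=3pt]
\item \textbf{Training.} Run a constant number of rounds. The earlier
rounds define the current prices. Give each vertex one \emph{state} for
each possible price and edge weight, make all states active, and repeat
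a constant number of times:
  \begin{enumerate}[label=(\alph*),itemsep=1pt,topsep=1pt]
  \item From a sample, greedily build a bounded-degree graph on the
  active states, and store the edges used.
  \item Select every future edge that greedy could still use.
  \item From a second sample, estimate how many neighbors of each state
  carry the correct price. Retire the states whose total is large.
  \end{enumerate}
\item \textbf{Every arrival.} Store the edge if some rule selects it.
\item \textbf{Output.} Solve the matching problem on the stored edges.
\end{enumerate}
\caption{The algorithm for bounded weights, in outline.}
\label{alg:overview}
\end{algobox}

\subsection{Organization}
After the conventions of Section~\ref{sec:prelim},
Section~\ref{sec:bounded} derives the additive guarantee from a sampling
lemma. That lemma is proved in Section~\ref{sec:sampling}, using an
estimator built in Section~\ref{sec:estimation}.
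Section~\ref{sec:general} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and matchings.}
Sections~\ref{sec:bounded}--\ref{sec:estimation} concern a fixed
multigraph $G$ on $[N]$ with weights in $\{1,\dots,W\}$ and a known
number of edges. Edges have distinct identifiers. Loops are read but
otherwise ignored. Two edges are \emph{twins} if they have the same ends
and the same weight; in particular, each edge is its own twin. A
\emph{word} can hold $N$, the stream length, or an identifier.

For a vector $x$ on the edges, the \emph{load} of $v$ is
$\sum_{e\ni v}x_e$, and $x[Z]$ is the sum of $x$ over the edges with both
ends in $Z$. The \emph{matching polytope} is the convex hull of the
indicator vectors of matchings. By Edmonds' theorem~\cite{edmonds}, a
vector $x\ge0$ lies in it if and only if all loads are at most $1$ and
$x[Z]\le(|Z|-1)/2$ for every vertex set $Z$ of odd size.

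\paragraph{Asymptotic notation and probability.}
In Sections~\ref{sec:bounded}--\ref{sec:estimation}, constants may depend
on $W$ and on other parameters declared fixed, but never on $G$ or $N$.
\emph{With high probability} means with failure probability
$O(e^{-\Omega(N)})$. We use four standard inequalities~\cite{blm,hoeffding}.
\begin{itemize}[leftmargin=*,itemsep=1pt,topsep=3pt]
\item \emph{Chernoff.} A binomial variable $Y$ satisfies
$\Pr[Y\le\E Y/2]\le e^{-\E Y/8}$.
\item \emph{Hoeffding.} A binomial or hypergeometric variable with $h$
trials exceeds its mean by $t$ with probability at most $e^{-2t^2/h}$.
\item \emph{McDiarmid.} If $Y$ is a function of $h$ independent variables,
each of which affects it by at most $\lambda$, then
$\Pr[Y\ge\E Y+t]\le e^{-2t^2/(h\lambda^2)}$.
\item \emph{Efron--Stein.} If $Y$ is a function of independent variables
and $Y^{(e)}$ is its value after resampling variable $e$, then
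$\Var Y\le\frac12\sum_e\E(Y-Y^{(e)})^2$.
\end{itemize}

\subsection{Samples and selection rules}\label{sec:rules}
A \emph{$q$-sample} of a set contains each element independently with
probability $q$. If $h$ edges are unread, the algorithm \emph{reads a
$q$-sample} by drawing a number from $\mathrm{Bin}(h,q)$ and reading that
many edges. Given the history, these edges are a $q$-sample of the unread
edges in uniformly random order. Afterwards the remaining edges are
again in uniformly random order.

A \emph{rule} is a deterministic test on edges that is fixed at some
moment and never changed. It \emph{selects} the edges that are unread at
that moment and pass the test. Whenever a selected edge arrives, the
algorithm stores it and notes which rules selected it.

Let $H$ be the set selected by some of the rules fixed so far. The
algorithm has seen only part of $H$, but $H$ is determined by $G$ and the
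history. The algorithm can obtain a $q$-sample of all of $H$. It flips a
coin of bias $q$ for each edge of $H$ already stored, then reads a
$q$-sample and adds the edges of $H$ found there.

\subsection{Local families}
\begin{definition}[Local family]\label{def:local}
Let $H$ be a finite set and $X\subseteq H$ an unknown subset. A
\emph{$D$-query} names a set $E\subseteq H$. Its answer is $X\cap E$ if
$|X\cap E|\le D$, and ``many'' otherwise. A family $(f_s)$ of functions
on the subsets of $H$ is \emph{$D$-local} if
\begin{enumerate}[label=(\roman*),itemsep=1pt,topsep=3pt]
\item each value $f_s(X)$ can be determined by at most $D$ adaptive
$D$-queries, and
\item adding one element to $X$ changes at most $D$ of the values $f_s(X)$.
\end{enumerate}
\end{definition}

A $D$-local family is also $D'$-local for every $D'\ge D$. When $H$ is a
set of selected edges, we call the family \emph{computable} if the
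algorithm can evaluate it on any stored $X\subseteq H$ in polynomial time
and $O(N+|X|)$ words.

\section{Matching with bounded integer weights}\label{sec:bounded}
This section proves the additive guarantee, Theorem~\ref{thm:additive}.
We first state the sampling lemma and prove a standard fact about local
algorithms. Throughout, $k=6W^3$.

\subsection{The sampling lemma}
Given prices $z\in\{0,\dots,W\}^N$, an edge $uv$ is \emph{violated} if
$w_{uv}>z_u+z_v$.

\begin{lemma}[Sampling lemma]\label{lem:sample}
Fix constants $A,D$ and a rate $q\le1/2$ that is a power of two. The
following holds for every sufficiently large integer constant $\Delta$.

Let $H$ be the set selected by the rules fixed so far, and suppose that
$|H|\le AN$. Let the prices be $z_v=z_v(H)$ for a computable $D$-local
family $(z_v(\cdot))_{v\in[N]}$. By reading $2k$ successive $q$-samples,
the algorithm can store a set $S$ of edges and fix $k$ new rules, which
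together select a set $R$, with these properties. Here $S^*$ is the set
of violated edges in $S$, and probabilities are conditional on the history.
\begin{enumerate}[label=(\alph*),itemsep=1pt,topsep=3pt]
\item The maximum degree of $S$ is at most $kW^2\Delta$, and at most
$kW^3$ edges of $S$ join any two vertices.
\item With high probability, $|R|\le kW^2\Delta N/q$.
\item With high probability, in every matching of violated edges that
are still unread after the $2k$ samples, all but at most
$2|S^*|/\Delta+N/W$ edges have a twin in $S\cup R$.
\end{enumerate}
The procedure takes polynomial time and $O(N)$ words besides the selected edges.
\end{lemma}

\subsection{A local fractional matching}
\begin{lemma}[Local matching]\label{lem:local}
For each fixed $d$ there is a deterministic map with the following
property. To every multigraph $\Gamma$ on $[N]$ with maximum degree at
most $d$ and integer weights at most $W$, it assigns a point $\mu$ of the
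matching polytope with $w\cdot\mu\ge\nu_w(\Gamma)-N$. Each $\mu_e$ is
computed from the edges, weights, and identifiers within a constant
distance of $e$, and has constant bit length.
\end{lemma}

\begin{proof}
Discard the edges of nonpositive weight. Call a vertex set \emph{small}
if it is connected and has at most $8W$ vertices. Start with
$M=\varnothing$ and repeat the following step. Mark each small set
independently with probability $1/2$. For each marked set $Z$ that meets
no other marked set and that no edge of $M$ leaves, replace the edges of
$M$ inside $Z$ by a maximum-weight matching of $\Gamma[Z]$, breaking ties
by identifiers. No replacement lowers the weight. A small set meets only
a constant number of others, so with probability at least a constant
$p>0$ it is marked and they are not.

Let $P$ be an optimal matching. Along each path or cycle of $M\cup P$,
number the edges of $P$ consecutively from $1$, and drop from $P$ those
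whose number is divisible by $2W$. The remaining matching $P'$ has
$w(P')\ge\nu_w(\Gamma)-N/4$. Each component of $M\cup P'$ has at most
$4W-2$ edges of $P'$ and at most two further vertices, so it is small. No
edge of $M$ leaves it. Summing over these components, the expected gain
of the step is at least
\[
 p\big(w(P')-w(M)\big)\ge p\big(\nu_w(\Gamma)-N/4-w(M)\big).
\]
The last bracket is initially at most $WN/2$, and each step multiplies
its expectation by at most $1-p$. After a constant number of steps,
therefore, $\E\,w(M)\ge\nu_w(\Gamma)-N$. Put $\mu_e=\Pr[e\in M]$. Each
step looks a constant distance, so $\mu_e$ is found by enumerating a
constant number of coins near $e$.
\end{proof}

\subsection{General graphs via price updates}
\begin{theorem}[Additive error for bounded weights]\label{thm:additive}
Fix $W$. On a random-order stream of known length, a one-pass algorithm
using $O(N)$ words and polynomial time stores a subgraph $K$ such that,
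with high probability, $\nu_w(K)\ge\nu_w(G)-7N$.
\end{theorem}

\begin{proof}
Put $\gamma=2kW^3$ and $T=W^2\gamma^2$. Let $q$ be the largest power of
two with $2kTq\le1/W$. Start with the prices $y^1=0$. Round
$t=1,\dots,T$ is as follows.
\begin{enumerate}[leftmargin=2em,itemsep=2pt,topsep=3pt]
\item Let $z^t_v=\lceil y^t_v\rceil$ and $w^t_{uv}=w_{uv}-z^t_u-z^t_v$.
Apply Lemma~\ref{lem:sample} to the prices $z^t$, with a constant
$\Delta_t\ge4kW^6$ chosen below. Call the resulting sets $S_t,S_t^*,R_t$.
\item Let $d_t=2kW^3\Delta_t/q$. Let $\Gamma_t$ consist of $S_t$ and the
edges of $R_t$ whose ends both have degree at most $d_t$ in $R_t$. Let
$\mu^t$ be the vector that Lemma~\ref{lem:local} assigns to $\Gamma_t$
with the weights $w^t$.
\item Let $x^t=\mu^t+(2W/\Delta_t)\mathbf 1_{S_t^*}$, and let $\ell^t_v$
be the load of $v$ under $x^t$. Let $y^{t+1}_v$ be the point of $[0,W]$
nearest to $y^t_v+(\ell^t_v-1)/\gamma^2$.
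\end{enumerate}
The algorithm executes only the calls to Lemma~\ref{lem:sample}. The rest
defines the prices for the next call, and is evaluated only on samples.
At the end of the stream the algorithm holds $K=\bigcup_t(S_t\cup R_t)$.
Note that $|\ell_v^t-1|\le\gamma$ by Lemma~\ref{lem:sample}(a).

\paragraph{Step 1: the prices are local.}
Fix $t$ and let $H=\bigcup_{j<t}R_j$. For $X\subseteq H$, define $z^t(X)$
by the recursion above, with each $R_j$ replaced by $R_j\cap X$ and each
$S_j$ held fixed. This family is computable, and $z^t(H)=z^t$. Let
$\Gamma(X)$ be the union of the resulting graphs $\Gamma_j$, $j<t$, with
each edge labeled by the sets $\Gamma_j$ and $S_j$ that contain it. The
maximum degree of $\Gamma(X)$ is bounded by a constant for every $X$. By
Lemma~\ref{lem:local} and induction on the rounds, $z^t_v(X)$ is
determined by a ball of constant radius around $v$ in $\Gamma(X)$.

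To list the edges of $\Gamma_j$ at a vertex $u$, query the set of
$R_j$-edges at $u$. If at most $d_j$ of them lie in $X$, make the same
query at their other ends. A constant number of queries with threshold
$\max_{j<t}d_j$ thus reveals the ball.

Adding an edge $uv$ to $X$ alters $\Gamma(X)$ and its labels only on
edges incident with $u$ or $v$. A price can therefore change only within
a constant distance of $\{u,v\}$ in the old or the new graph, and there
are only a constant number of such vertices.

So the family is $D_t$-local for a constant $D_t$. If the earlier calls
succeeded, then $|H|\le A_tN$ for a constant $A_t$. Both constants depend
only on $W$ and $\Delta_1,\dots,\Delta_{t-1}$, so we can now choose
$\Delta_t$ large enough for Lemma~\ref{lem:sample}. The number of rounds
and the rate $q$ do not depend on these choices. Hence all $T$ calls
succeed with high probability, and then $|K|=O(N)$. The algorithm halts
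if it exceeds this bound, so its space bound always holds.

\paragraph{Step 2: each round responds well to its prices.}
Fix an optimal matching $P$ of $G$. The $2kT$ samples read each edge
independently with probability at most $1/W$, and $|P|\le N/2$. By
Hoeffding's inequality, with high probability they read at most $N/W$
edges of $P$. Assume this, and assume that all calls succeed.

In round $t$, part~(c) of the lemma gives a twin in $S_t\cup R_t$ for all
but $2|S_t^*|/\Delta_t+2N/W$ of the violated edges of $P$. These twins
form a matching. By part~(b), at most $N/W$ vertices have degree above
$d_t$ in $R_t$, so at most $N/W$ of the twins lie outside $\Gamma_t$.
Every edge has $w^t_e\le W$, and edges that are not violated have
$w^t_e\le0$. Together with the loss in Lemma~\ref{lem:local}, this gives
\[
 w^t\cdot\mu^t\ \ge\ w^t(P)-2W|S_t^*|/\Delta_t-4N .
\]
Every edge of $S_t^*$ has $w^t_e\ge1$, so $w^t\cdot x^t\ge w^t(P)-4N$.
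Since $0\le y^t_v\le z^t_v\le y^t_v+1$, we also have
$w^t\cdot x^t\le w\cdot x^t-\sum_vy^t_v\ell^t_v$ and
$w^t(P)\ge w(P)-\sum_vy^t_v-N$. Thus
\begin{equation}\label{eq:round}
 w\cdot x^t-\sum_vy^t_v(\ell^t_v-1)\ \ge\ w(P)-5N .
\end{equation}

\paragraph{Step 3: averaging over the rounds.}
For any vertex $v$ and any $a\in\{0,W\}$, the price update gives
\[
 (y^{t+1}_v-a)^2\le(y^t_v-a)^2-\frac2{\gamma^2}(a-y^t_v)(\ell^t_v-1)+\frac1{\gamma^2}.
\]
Summing over $t$ yields
$\sum_t(a-y^t_v)(\ell^t_v-1)\le(W^2\gamma^2+T)/2=T$. Let $\bar x$ be the
average of the $x^t$, with loads $\bar\ell_v$. Take $a=W$ if
$\bar\ell_v>1$ and $a=0$ otherwise. Then
\[
 W\max\{\bar\ell_v-1,0\}\ \le\ 1+\frac1T\sum_ty^t_v(\ell^t_v-1).
\]
Sum this over $v$ and combine it with the average of~\eqref{eq:round}:
\[
 w\cdot\bar x-W\sum_v\max\{\bar\ell_v-1,0\}\ \ge\ w(P)-6N .
\]
Now decrease entries of $\bar x$ at overloaded vertices, one vertex at a
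time, until every load is at most one. Removing one unit costs at most
$W$. We obtain a vector $x$ with $0\le x\le\bar x$ and
$w\cdot x\ge w(P)-6N$.

\paragraph{Step 4: the odd-set constraints.}
Let $|Z|=2j+1$. If $j\ge W$, the load bound gives
$x[Z]\le j+1/2\le(1+1/W)j$. Suppose that $j<W$. Each $\mu^t$ lies in the
matching polytope, so $\mu^t[Z]\le j$. By Lemma~\ref{lem:sample}(a), the
other term of $x^t$ puts at most $2kW^4/\Delta_t\le1/(2W^2)$ on each pair
of vertices. So again
\[
 x[Z]\le\bar x[Z]\le j+\frac{j(2j+1)}{2W^2}\le(1+1/W)j .
\]
By Edmonds' theorem, $x/(1+1/W)$ lies in the matching polytope of $K$.
Since $w\cdot x\le WN/2$, we conclude that
$\nu_w(K)\ge w\cdot x-N/2\ge w(P)-7N$.
\end{proof}

\section{Sampling the violated edges}\label{sec:sampling}
We now prove Lemma~\ref{lem:sample}. The algorithm does not know the
prices, so it lets each vertex act with every possible price.

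\subsection{The sampling rule}
A \emph{state} is a triple $(v,a,c)$ consisting of a vertex $v$, a price
$a\in\{0,\dots,W-1\}$, and a weight $c\in\{1,\dots,W\}$. The set $\calV$
of states has size $W^2N$. An edge $uv$ of weight $c$ \emph{offers} the
\emph{links}
\[
 \{(u,a,c),(v,a',c)\}\qquad\text{with } a+a'<c .
\]
Two edges that offer the same link are twins. Let
$F=\{(v,a,c)\in\calV:a=z_v\}$ be the set of states with the correct
price. A violated edge offers exactly one link inside $F$, and any other
edge offers none.

Algorithm~\ref{alg:sample} builds simple graphs $L_1,\dots,L_k$ on
$\calV$, each of maximum degree at most $\Delta$. A state is \emph{full}
in stage $i$ if its degree in $L_i$ equals $\Delta$. Define
\[
 g_i(s)=\frac1\Delta\,\big|\{s'\in F:\ ss'\in L_i\}\big|\ \in[0,1].
\]

\begin{algobox}[!tb]
\small
Initially $S=\varnothing$ and all states are active. For $i=1,\dots,k$:
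\begin{enumerate}[label=(\roman*),leftmargin=2.4em,itemsep=2pt,topsep=3pt]
\item \emph{Greedy.} Start with $L_i=\varnothing$. Call a link
\emph{available} if it is not in $L_i$ and both its states are active and
not full. Call an edge \emph{open} if it offers an available link. Read a
$q$-sample. When an open edge arrives, put it in $S$ and add its
available links to $L_i$, one at a time, until none is available.
\item \emph{Select.} Fix the rule that selects all edges that are open at
this moment. It is described by $L_i$ and the current active set.
\item \emph{Retire.} Read another $q$-sample to obtain a $q$-sample of
$H$. From it compute the estimates $\hg_i(s)$ of $g_i(s)$ given by
Proposition~\ref{prop:estimate}. Make every state $s$ with
$\sum_{j\le i}\hg_j(s)\ge1$ inactive for the remaining stages; such a
state is \emph{retired}.
\end{enumerate}
\caption{The procedure of Lemma~\ref{lem:sample}.}
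\label{alg:sample}
\end{algobox}

\subsection{Proof of the sampling lemma}
\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Every edge of $S$ adds at least one link. In one stage, at most
$W^2\Delta$ links meet the states of a given vertex, and at most $W^3$
links join the states of two given vertices. This proves~(a). The time
and space bounds follow from the description and
Proposition~\ref{prop:estimate}.

\paragraph{Part 1: the number of selected edges.}
Fix a stage. We may generate its first sample by scanning all unread
edges in a uniformly random order and flipping a coin of bias $q$ for
each. Consider only the coins of edges that are open when scanned. These
form a sequence of independent coins, and each success adds a link. There
are thus at most $\Delta|\calV|/2$ successes. By the Chernoff bound, the
sequence has more than $\Delta|\calV|/q$ coins with probability at most
$e^{-\Delta|\calV|/8}$. An edge that is open at the end of step~(i) was
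open when scanned. So with high probability each of the $k$ rules selects
at most $\Delta W^2N/q$ edges, which proves~(b).

\paragraph{Part 2: the estimates.}
For a state $s=(v,a,c)$, let $f_s(X)$ be the indicator of $z_v(X)=a$.
This family is computable and $2WD$-local, and $f_s(H)$ indicates whether
$s\in F$. The graph $L_i$ is fixed before the sample in step~(iii) is
drawn. Apply Proposition~\ref{prop:estimate} in each stage with accuracy
$\xi=1/(2kW^3)$. If $\Delta$ is large enough, then with high probability
\begin{equation}\label{eq:error}
 \sum_s\err(s)\le\frac N{2W},\qquad\text{where}\quad
 \err(s)=\sum_{i=1}^k|\hg_i(s)-g_i(s)| .
\end{equation}
We show that~\eqref{eq:error} implies~(c).

\paragraph{Part 3: in some stage, few states of $F$ are full.}
Let $j$ be the last stage in which a state $s$ is active. Then
$\sum_{i<j}\hg_i(s)<1$, while $g_j(s)\le1$ and $g_i(s)=0$ for $i>j$.
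Hence $\sum_ig_i(s)\le2+\err(s)$. Counting the links at $F$ from their
other ends gives
\[
 \sum_i\sum_{s\in F}\frac{\deg_{L_i}(s)}\Delta
 =\sum_{s\in\calV}\sum_ig_i(s)\le2W^2N+\frac N{2W}\le3W^2N .
\]
So in some stage $i^*$, at most $3W^2N/k=N/(2W)$ states of $F$ are full.

\paragraph{Part 4: retired states of $F$ are paid for.}
A retired state satisfies $\sum_ig_i(s)\ge1-\err(s)$. Each link of $L_i$
inside $F$ was added by an edge of $S^*$, and each such edge adds at most
one link inside $F$ in the whole procedure. The number of retired states
of $F$ is therefore at most
\[
 \sum_{s\in F}\sum_ig_i(s)+\sum_s\err(s)\ \le\ \frac{2|S^*|}\Delta+\frac N{2W}.
\]

Now take a matching of unread violated edges. Each of its edges offers a
link inside $F$, and these links are disjoint. By Parts~3 and~4, at most
$2|S^*|/\Delta+N/W$ of them contain a state that is ever retired or is
full in stage $i^*$. Consider any other of these links, offered by the
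edge $e$. If the link is in $L_{i^*}$, the edge that added it is a twin
of $e$ in $S$. If not, the link was still available when the rule of
stage $i^*$ was fixed, so $e\in R$.
\end{proof}

\section{Estimating local functions}\label{sec:estimation}
It remains to construct the estimates $\hg_i$. Write $H_p$ for a
$p$-sample of $H$.

\subsection{Extrapolating from sparse samples}
\paragraph{A warm-up.}
Let $f(X)$ indicate that $X$ has no edge at a vertex $v$, and let $v$
have degree $d$ in $H$. Then $\E f(H_p)=(1-p)^d$. The degree of this
polynomial is unbounded, but its modulus is at most one on the complex
disk $|1-p|\le1$. Such a bound is all that extrapolation needs.

\begin{lemma}[Extrapolation]\label{lem:extrapolate}
For all $D$, rational $0<q\le1/2$, and $\xi>0$ there are dyadic rates
$p_1,\dots,p_h\in(0,q]$ and rational numbers $c_1,\dots,c_h$ with the
following property. For every finite set $H$ and every function
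$f:2^H\to[0,1]$ that can be determined by at most $D$ adaptive $D$-queries,
\[
 \Big|f(H)-\sum_{j=1}^hc_j\,\E f(H_{p_j})\Big|\le\xi .
\]
\end{lemma}

\begin{proof}
Consider the polynomial
\[
 G_f(\zeta)=\sum_{X\subseteq H}f(X)\,(1-\zeta)^{|X|}\zeta^{|H\setminus X|}.
\]
It satisfies $G_f(0)=f(H)$ and $G_f(1-p)=\E f(H_p)$. Put $\rho=1-q/4$ and
$\beta=\sum_{i=0}^D(8/q)^i$.

\emph{Step 1: a bound on a disk.}
We show by induction on $r$, for all ground sets at once, that
$|G_f(\zeta)|\le(1+2\beta)^r$ for $|\zeta|\le\rho$ whenever $f$ takes
values in $[0,1]$ and is determined by at most $r$ adaptive $D$-queries.
If no query is made, then $G_f$ is a constant in $[0,1]$.

Otherwise let the first query name $E$. Let $f_*$ and $f_Y$ be the
functions computed by the rest of the procedure after the answers
``many'' and $Y$, respectively. We regard them as defined on all inputs,
with output $0$ wherever the procedure is undefined. Each uses at most
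$r-1$ queries, and
\[
 f(X)=f_*(X)+\sum_{Y\subseteq E,\ |Y|\le D}
 \mathbf 1[X\cap E=Y]\,\big(f_Y(X)-f_*(X)\big).
\]
After we fix $X\cap E=Y$, both $f_Y$ and $f_*$ become functions on the
subsets of $H\setminus E$. They still use at most $r-1$ queries, because
a query $E'$ can be answered from $Y$ and the query $E'\setminus E$. The
term for $Y$ therefore contributes to $G_f$ the factor
$(1-\zeta)^{|Y|}\zeta^{|E\setminus Y|}$ times a difference of two
polynomials, each of modulus at most $(1+2\beta)^{r-1}$. The moduli of
these factors sum to at most
\[
 \sum_{i\le D}\binom{|E|}i2^i\rho^{|E|-i}
 \le\sum_{i\le D}\Big(\frac2{1-\rho}\Big)^i=\beta,
\]
since $\binom{|E|}i(1-\rho)^i\rho^{|E|-i}\le1$. Adding the contribution
of $f_*$ completes the induction.

\emph{Step 2: Cauchy's formula.}
Choose distinct dyadic rates $p_1,\dots,p_h\in[q/2,q]$ and put
$\sigma_j=(1-p_j)/\rho$. Then $0<\sigma_j\le\theta$, where
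$\theta=(1-q/2)/\rho<1$. The function
\[
 \varphi(\sigma)=\prod_{j=1}^h\frac{\sigma-\sigma_j}{1-\sigma_j\sigma}
\]
has modulus one on the unit circle, and $|\varphi(0)|\le\theta^h$. Put
$c_j=-\varphi(0)/(\sigma_j\varphi'(\sigma_j))$. The residue theorem gives
\[
 \frac1{2\pi\mathrm i}\oint_{|\sigma|=1}
 \frac{\varphi(0)\,G_f(\rho\sigma)}{\sigma\,\varphi(\sigma)}\,d\sigma
 =G_f(0)-\sum_{j=1}^hc_j\,G_f(1-p_j).
\]
By Step~1, the left side has modulus at most $\theta^h(1+2\beta)^D$. This
is at most $\xi$ for large $h$.
\end{proof}

\subsection{Averaging over neighbors}
\begin{proposition}[Neighbor counts]\label{prop:estimate}
Fix $A$, $D$, $\xi>0$, and a power of two $q\le1/2$. The following holds
for every sufficiently large constant $\Delta$. Let $|H|\le A|\calV|$,
let $(f_s)_{s\in\calV}$ be a computable $D$-local family with values in
$\{0,1\}$, and let $L$ be a known simple graph on $\calV$ with maximum
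degree at most $\Delta$. Put $g(s)=\Delta^{-1}\sum_{s':\,ss'\in L}f_{s'}(H)$.
From a $q$-sample of $H$ one can compute, in polynomial time and $O(N)$
words, a vector $\hg$ such that $\|\hg-g\|_1\le\xi|\calV|$ with high
probability.
\end{proposition}

\begin{proof}
Take $p_j,c_j$ from Lemma~\ref{lem:extrapolate} with accuracy $\xi/3$.
Form $X_j$ by keeping each element of the sample independently with
probability $p_j/q$, so that $X_j$ is a $p_j$-sample of $H$. Put
\[
 \hf_s=\sum_jc_jf_s(X_j),\qquad
 \hg(s)=\frac1\Delta\sum_{s':\,ss'\in L}\hf_{s'} .
\]
By the lemma, $\|\E\hg-g\|_1\le\xi|\calV|/3$.

The vector $\hg$ is a function of $|H|$ independent variables, where the
variable of an element records which sets $X_j$ contain it. Let
$\lambda=D\sum_j|c_j|$. By locality, changing one variable moves $\hf$ by
at most $\lambda$ in the $\ell_1$ norm. It then moves $\hg$ by at most
$\lambda$ in the $\ell_1$ norm, because degrees are at most $\Delta$. It
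moves each coordinate of $\hg$ by at most $\lambda/\Delta$, because $L$
is simple. So the squared Euclidean length of the change is at most
$\lambda^2/\Delta$. The Efron--Stein inequality gives
$\sum_s\Var\hg(s)\le|H|\lambda^2/\Delta$, and by Cauchy--Schwarz,
\[
 \E\|\hg-\E\hg\|_1\le\lambda|\calV|\sqrt{A/\Delta}\le\xi|\calV|/3
\]
for large $\Delta$. Finally, McDiarmid's inequality shows that
$\|\hg-\E\hg\|_1$ exceeds its mean by $\xi|\calV|/3$ with probability at
most $\exp(-2\xi^2|\calV|/(9A\lambda^2))$.
\end{proof}

\section{Arbitrary weights and unknown stream length}\label{sec:general}
We return to a simple graph $G$ on $[n]$ and deduce
Theorem~\ref{thm:main} by standard reductions. Let
$b=\lceil10/\epsilon\rceil$ and $U=b^{b-1}$. Constants now depend only on
$\epsilon$. We write $P$ for an optimal matching of the graph under
discussion and $\omega=w(P)$.

\subsection{Unknown stream length and relative error}
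\begin{proposition}[Weights of bounded ratio]\label{prop:ratio}
Suppose that the weights lie in $[1,U]$. Without knowing the stream
length, one pass can store a subgraph $K$ with
$\nu_w(K)\ge(1-5/b)\nu_w(G)$ with probability at least $1-\delta$. It
keeps $O(n\Lambda)$ edges and $O(n\Lambda)$ further words of $O(\log n)$
bits.
\end{proposition}

\begin{proof}
Put $\alpha=1/(bU)$, $\lambda=57b/\alpha$, and $W=\lambda U$. For each
power of two $N\le4Un/\alpha$, hash the vertices independently and
uniformly into $[N]$. This turns $G$ into a multigraph on $[N]$, in which
an edge is identified by its original ends. Give $e$ the integer weight
$\lfloor\lambda w_e\rfloor$. For each such $N$ and each guess
$m'=\lceil(1+\alpha)^i\rceil\le n^2$, $i\ge0$, run
Theorem~\ref{thm:additive} on the first $m'$ edges. A run stops early if
the stream does. Also buffer the first $2Cn\Lambda$ edges, for a large
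constant $C$. Let $K$ be the union of everything stored. The values of
$N$ sum to $O(n)$ and there are $O(\log n)$ guesses, so the space is as
claimed.

Every matching has at most $\omega$ edges. The ends of a maximal matching
cover all edges, so $G$ has at most $2n\omega$ edges. If
$\omega<C\Lambda$, the buffer therefore holds all of $G$.

Suppose that $\omega\ge C\Lambda$, and let $m$ be the stream length. Some
run has $(1-\alpha)m\le m'\le m$ and $4\omega/\alpha\le N<8\omega/\alpha$.
For this run we discard two kinds of edges from $P$.
\begin{itemize}[leftmargin=*,itemsep=2pt,topsep=3pt]
\item \emph{Edges after position $m'$.} Their number is hypergeometric,
with $|P|\le\omega$ trials and mean at most $\alpha\omega$.
\item \emph{Edges with an end that shares its bucket with another vertex
of $P$.} Each edge is of this kind with probability at most
$4|P|/N\le\alpha$. Rehashing one of the $2|P|$ vertices changes their
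number by at most three.
\end{itemize}
By the inequalities of Hoeffding and McDiarmid, each number is at most
$2\alpha\omega$ except with probability $e^{-\Omega(\omega)}$. The
remaining edges form a matching in the hashed prefix, of original weight
at least $\omega-4\alpha\omega U=(1-4/b)\omega$.

Given the hash values and the set of the first $m'$ edges, the order of
these edges is uniform, so Theorem~\ref{thm:additive} applies. Its error
and the rounding together cost at most $(7N+\omega)/\lambda\le\omega/b$
in original weight. A matching of the hashed graph is also a matching of
$G$. The total failure probability is $O(e^{-\Omega(\omega)})$, which is
at most $\delta$ for large $C$.
\end{proof}

\subsection{Removing the weight bound}
For $j\in\mathbb Z$, \emph{window} $j$ consists of the edges with weight
in $[b^j,b^{j+b-1})$. Every edge lies in $b-1$ windows, and the edges of
a window arrive in uniformly random order. When a window receives its
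first edge, start Proposition~\ref{prop:ratio} on it, with the weights
divided by $b^j$ and with failure probability $\delta/(bn^2)$. At most
$bn^2$ windows are nonempty, so with probability at least $1-\delta$ all
these runs would succeed if completed. Assume that they do.

Let $w_{\max}$ be the largest weight seen so far. Erase window $j$, and
ignore it from then on, as soon as $b^{j+b-1}\le w_{\max}/(bn)$. Only
$O(\log n)$ windows are in memory at any time, and a window that is never
erased receives all its edges. Let $K$ be the union of the subgraphs
stored at the end. We claim that
\begin{equation}\label{eq:windows}
 \nu_w(K)\ge(1-9/b)\,\omega .
\end{equation}

For each residue $i$ modulo $b$, the windows $j\equiv i$ are disjoint.
They miss exactly the edges with $\lfloor\log_bw_e\rfloor\equiv i-1$. Fix
a residue for which the missed edges of $P$ weigh at most $\omega/b$. The
edges of $P$ in erased windows weigh at most $w_{\max}/b\le\omega/b$ in
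total. So the surviving windows $j\equiv i$ have stored matchings $M_j$ with
\[
 \sum_jw(M_j)\ge(1-5/b)(1-2/b)\,\omega\ge(1-7/b)\,\omega .
\]
Go through these matchings in decreasing order of $j$, keeping each edge
that is disjoint from those already kept. A kept edge of $M_j$ with
weight $w$ blocks at most two edges of $M_{j-lb}$ for each $l\ge1$, and
each of them weighs at most $w/b^l$. The rejected weight is thus at most
$2/(b-1)$ times the kept weight. The kept weight is therefore at least
$(1-2/b)\sum_jw(M_j)$, which proves~\eqref{eq:windows}.

\subsection{Recovering a matching, space, and running time}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the stream is empty, output the empty matching. Otherwise give each
edge of $K$ the integer weight $\lfloor bn\,w_e/w_{\max}\rfloor\le bn$,
and output a maximum-weight matching for these weights. The blossom
algorithm finds one in polynomial time with $O(n+|K|)$ words of
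$O(\log n)$ bits~\cite{edmonds,gabow}. The rounding costs at most
$w_{\max}/b\le\omega/b$. By~\eqref{eq:windows}, the output weighs at
least $(1-10/b)\omega\ge(1-\epsilon)\omega$ with probability at least
$1-\delta$.

Replacing $\delta$ by $\delta/(bn^2)$ changes $\Lambda$ by a constant
factor. So each of the $O(\log n)$ windows in memory holds $O(n\Lambda)$
edges and words. An edge takes $O(B+\log n)$ bits with its original
weight, and so does the arithmetic that finds its windows and rounds its
weight. The total is $O_\epsilon(n\Lambda^2(B+\Lambda))$ bits.

The sampling rates are dyadic constants and the hash ranges are powers of
two. Hence every random choice, including each binomial draw, is made
exactly from polynomially many fair bits. The prices and estimates are
rationals of constant bit length. Every run takes polynomial time, and
polynomially many runs are started.
\end{proof}

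\section*{AI use and formal verification}
This paper was written by an AI model. The original proof is reported
in~\cite{fhm} to be verified in Lean; the proof given here has not been
checked in a proof assistant.

\begin{thebibliography}{99}\small
\setlength{\itemsep}{1pt}
\bibitem{ag} K.~J. Ahn and S.~Guha. Linear programming in the
semi-streaming model with application to the maximum matching problem.
\emph{Information and Computation}, 222, 2013.
\bibitem{ab} S.~Assadi and S.~Behnezhad. Beating two-thirds for
random-order streaming matching. \emph{ICALP}, 2021.
\bibitem{ajx} S.~Assadi, M.~Jiang, and M.~Xiang. Semi-streaming matching
in a single pass II: Greedy is optimal. arXiv:2607.14656, 2026.
\bibitem{akl} S.~Assadi, S.~Khanna, and Y.~Li. The stochastic matching
problem with (very) few queries. \emph{EC}, 2016.
\bibitem{bdh} S.~Behnezhad, M.~Derakhshan, and M.~Hajiaghayi. Stochastic
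matching with few queries: $(1-\varepsilon)$ approximation. \emph{STOC}, 2020.
\bibitem{bernstein} A.~Bernstein. Improved bounds for matching in
random-order streams. \emph{ICALP}, 2020.
\bibitem{blm} S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{edmonds} J.~Edmonds. Maximum matching and a polyhedron with
0,1-vertices. \emph{J. Res. Nat. Bur. Standards B}, 69, 1965.
\bibitem{fhm} A.~Farhadi, M.~Hajiaghayi, and M.~Mahdavi. Maximum-weight
matching in random-order streams: A one-pass $(1-\epsilon)$-approximation.
arXiv:2611.17248, 2026.
\bibitem{fhmrr} A.~Farhadi, M.~Hajiaghayi, T.~Mai, A.~Rao, and R.~A. Rossi.
Approximate maximum matching in random streams. \emph{SODA}, 2020.
\bibitem{fkmsz} J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri, and
J.~Zhang. On graph problems in a semi-streaming model.
\emph{Theoretical Computer Science}, 348, 2005.
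\bibitem{gabow} H.~N. Gabow. Data structures for weighted matching and
nearest common ancestors with linking. \emph{SODA}, 1990.
\bibitem{gkms} B.~Gamlath, S.~Kale, S.~Mitrovi\'c, and O.~Svensson.
Weighted matchings via unweighted augmentations. \emph{PODC}, 2019.
\bibitem{gp} M.~Gupta and R.~Peng. Fully dynamic
$(1+\epsilon)$-approximate matchings. \emph{FOCS}, 2013.
\bibitem{hw} D.~Hashemi and W.~Wrzos-Kaminska. Weighted matching in the
random-order streaming and robust communication models.
\emph{APPROX/RANDOM}, 2024.
\bibitem{hoeffding} W.~Hoeffding. Probability inequalities for sums of
bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58, 1963.
\bibitem{kmm} C.~Konrad, F.~Magniez, and C.~Mathieu. Maximum matching in
semi-streaming with few passes. \emph{APPROX/RANDOM}, 2012.
\bibitem{lmsv} S.~Lattanzi, B.~Moseley, S.~Suri, and S.~Vassilvitskii.
Filtering: A method for solving graph problems in MapReduce. \emph{SPAA}, 2011.
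\bibitem{ms} A.~Moitra and M.~Saks. A polynomial time algorithm for lossy
population recovery. \emph{FOCS}, 2013.
\bibitem{mmps} M.~Monemizadeh, S.~Muthukrishnan, P.~Peng, and C.~Sohler.
Testable bounded degree graph properties are random order streamable.
\emph{ICALP}, 2017.
\bibitem{no} H.~N. Nguyen and K.~Onak. Constant-time approximation
algorithms via local improvements. \emph{FOCS}, 2008.
\bibitem{pengsohler} P.~Peng and C.~Sohler. Estimating graph parameters
from random order streams. \emph{SODA}, 2018.
\bibitem{ps} S.~Pettie and P.~Sanders. A simpler linear time
$2/3-\varepsilon$ approximation for maximum weight matching.
\emph{Information Processing Letters}, 91, 2004.
\bibitem{terao} T.~Terao. Improved pass complexity for semi-streaming
matching in general graphs via budgeted price approach. arXiv:2610.22718, 2026.
\bibitem{zinkevich} M.~Zinkevich. Online convex programming and
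generalized infinitesimal gradient ascent. \emph{ICML}, 2003.
\end{thebibliography}

\end{document}
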